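# Exact Superexchange of the Quarter-Filled Ladder across the Charge-Ordering Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The superexchange in quarter-filled ladders such as α′-NaV₂O₅ is derived to second order in the inter-rung hopping, with the Coulomb interaction and the rung hopping treated exactly. We prove that the intra-ladder exchange of the insulator is antiferromagnetic for every density-density interaction, and we give a size-independent lower bound. For a general hopping pattern we find the necessary and sufficient condition for this sign rule. At $U=\infty$ the exchange is given by a determinant formula which holds at the charge-ordering transition and on both sides of it. We also prove that the resulting Heisenberg chain gives the ground-state energy and nearest-neighbour spin correlation of the infinite ladder at small leg hopping, even when the charge fluctuations are critical.

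## I. INTRODUCTION

In a mixed-valent insulator the magnetic exchange depends on the state of the charges. A much studied example is α′-NaV₂O₅, which behaves as a Heisenberg chain at high temperature and opens a spin gap at 34 K [1]. Its vanadium sites form two-leg ladders with one electron per rung [2,3], and the transition is accompanied by zig-zag charge order [4]. Common estimates are $t_a\approx0.38$ eV for the rung hopping, $t_b\approx0.17$ eV for the leg hopping and $U\approx2.8$ eV.

Extending earlier spin-pseudospin models [5], Sa and Gros [6] derived effective intra- and inter-ladder hamiltonians. On averaging over a fully ordered zig-zag state they found a large ferromagnetic exchange. They traced it to the fact that this state is not the ground state of their unperturbed hamiltonian, and they expected the opposite sign for very strong inter-rung repulsion.

The closest later work is that of Yushankhai and Thalmeier [7]. They included the inter-rung repulsion in the intermediate states in mean-field approximation, and found numerically an antiferromagnetic exchange for all parameters examined. Vojta, Hübsch and Noack [8] treated the strongly ordered limit to fourth order in the hoppings. Numerical studies find an exchange that decreases with the charge order [9], and first-principles exchange constants have recently been computed for two crystal structures [10]. To our knowledge there is no proof of the sign beyond mean-field theory or limiting cases, and no exact expression through the transition.

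The difficulty is that a virtual hop removes two electric dipoles from an interacting system, so that each intermediate state is a many-body state. At the transition these dipoles are gapless. The rigorous canonical transformations of Ref. [11], which start from a classical or site-decoupled hamiltonian, then do not apply.

In the present paper we keep the intermediate states exactly. We determine the sign by a positivity argument, in the tradition of Lieb and Mattis and of Thouless [12]. We then evaluate the exchange and justify the expansion for the infinite ladder. With $R^\dagger_{j\sigma}$ and $L^\dagger_{j\sigma}$ creating electrons on the right and left sites of rung $j$, we use

$$n_j=n_{jR}+n_{jL},\qquad \tau^z_j=n_{jR}-n_{jL},\qquad \tau^x_j=\sum_\sigma(R^\dagger_{j\sigma}L_{j\sigma}+h.c.).\tag{1}$$

On a singly occupied rung these pseudo-spins are Pauli matrices, which commute with the rung spin $\vec S_j$.

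## II. INTRA-LADDER EXCHANGE

Consider $N$ electrons on $N$ rungs, belonging to one or several ladders, with $H=H_c+H_I$ and

$$H_c=-t_a\sum_j\tau^x_j+\mathcal V,\qquad H_I=-\sum_{\langle m,n\rangle}\ \sum_{\alpha,\beta=L,R}\ \sum_\sigma t_{\alpha\beta}\,(\alpha^\dagger_{m\sigma}\beta_{n\sigma}+h.c.).\tag{2}$$

The orbital phases are chosen so that $t_a>0$. The real amplitudes $t_{\alpha\beta}$ depend on the pair of rungs. Along a ladder $t_{LL}=t_{RR}=t_b$, and we may take $t_b>0$.

Here $\mathcal V$ is an *arbitrary* real function of the site occupations. It may contain $U$, repulsions of any range and the site potentials of a distorted lattice. By $U=\infty$ we mean that doubly occupied sites are excluded.

$H_c$ conserves the charge and the spin of every rung. With one electron per rung it acts only on the configurations $\tau\in\{L,R\}^N$, as an irreducible matrix with non-positive off-diagonal elements. By the Perron-Frobenius theorem this matrix has a unique normalized ground state $\Omega(\tau)>0$, with energy $E_0$. Our only assumption is that the system is insulating: all other distributions of the electrons over the rungs lie at least $\Delta>0$ above $E_0$.

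The spin degeneracy is lifted at second order in $H_I$. A hop from $n$ to $m$ can be undone only by the reverse hop, so each directed pair contributes separately.

Write $\Omega(\gamma,\beta;\rho)$, where $\gamma$ and $\beta$ are the occupied sites of rungs $m$ and $n$, and $\rho$ denotes the other pseudo-spins. Let $X$ interchange the positions of the two electrons. Their orbital wave function is $(1\pm X)\Omega/\sqrt2$, with $+$ for the spin singlet and $-$ for the triplet. The hop turns it into $-(1\pm X)\phi/\sqrt2$, where

$$\phi(\gamma,\alpha;\rho)=\sum_\beta t_{\alpha\beta}\,\Omega(\gamma,\beta;\rho)\tag{3}$$

and both $\gamma$ and $\alpha$ now lie on rung $m$.

On functions of $(\gamma,\alpha;\rho)$, $H_c$ acts as a matrix $H^*$ which flips any one argument with amplitude $-t_a$ and has diagonal elements $\mathcal V^*$, the values of $\mathcal V$ after the hop. It commutes with $X$. Both of its symmetry sectors are physical, so $H^*\ge E_0+\Delta$. With

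$$G=(H^*-E_0)^{-1}=\int_0^\infty ds\,e^{-s(H^*-E_0)},\tag{4}$$

the second-order energy is $-\langle\phi|(1\pm X)G|\phi\rangle$. Up to a constant, the effective hamiltonian is therefore $\sum_{\langle m,n\rangle} J_{mn}\vec S_m\cdot\vec S_n$, with

$$J_{mn}=2\langle\phi|XG|\phi\rangle+(m\leftrightarrow n).\tag{5}$$

The off-diagonal elements of $H^*$ are non-positive, so by Eq. (4) all elements of $G$ are non-negative and its diagonal is positive. Along a ladder $\phi=t_b\Omega>0$. Thus **the intra-ladder exchange is strictly antiferromagnetic for every $\mathcal V$**. The competing singlet and triplet terms combine into a sum with no negative terms.

To exclude that $J_{mn}$ vanishes as $N\to\infty$, we need a lower bound. Let $\tau^j$ be $\tau$ with pseudo-spin $j$ flipped, and suppose that one flip changes $\mathcal V(\tau)$ by at most $2\lambda$. Then

$$\frac{\Omega(\tau^j)}{\Omega(\tau)}\ge\kappa\equiv\frac{\sqrt{t_a^2+\lambda^2}-\lambda}{t_a}.\tag{6}$$

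To see this, fix $j$ and let the ratio take its minimum $r$ at $\tau$. The eigenvalue equations at $\tau$ and $\tau^j$ read

$$\mathcal V(\tau)-E_0=t_ar+t_a\sum_{l\ne j}\frac{\Omega(\tau^l)}{\Omega(\tau)},\qquad \mathcal V(\tau^j)-E_0=\frac{t_a}r+t_a\sum_{l\ne j}\frac{\Omega(\tau^{jl})}{\Omega(\tau^j)}.$$

Since $\Omega(\tau^{jl})\ge r\,\Omega(\tau^l)$, the second sum is at least as large as the first. Hence $t_a(1/r-r)\le2\lambda$, which is Eq. (6).

Now let $\phi_0$ be the part of $\phi$ with $\gamma\ne\alpha$, and let $\Lambda$ be the largest value of $\mathcal V^*-\mathcal V$ for such hops. For $\gamma\neq\alpha$ the eigenvalue equation gives

$$(H^*-E_0)\phi_0=t_b\left[(\mathcal V^*-\mathcal V)\Omega(\tau)+t_a\Omega(\tau^m)+t_a\Omega(\tau^n)\right]\le(\Lambda+2t_a/\kappa)\,\phi_0 .$$

For $\gamma=\alpha$ the inequality also holds, because there $\phi_0=0$ and $(H^*-E_0)\phi_0\le0$. Applying $G$ shows that $\Lambda+2t_a/\kappa>0$ and that $G\phi_0\ge\phi_0/(\Lambda+2t_a/\kappa)$ in every component.

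By Eq. (6), $\Omega(R,L;\rho)\,\Omega(L,R;\rho)\ge\kappa^2\Omega(\gamma,\beta;\rho)^2$ for each of the four choices of $(\gamma,\beta)$. Averaging over them gives $\langle\phi_0|X|\phi_0\rangle\ge t_b^2\kappa^2/2$. Since $\phi\ge\phi_0$, Eq. (5) yields

$$\boxed{J_{mn}\ \ge\ \frac{2t_b^2\,\kappa^2}{\Lambda+2t_a/\kappa}\ >\ 0.}\tag{7}$$

This bound contains only local energy differences.

### The infinite ladder

We now specialize to the single ladder of Ref. [6], closed into a ring with $N$ even. It has repulsions $U$ on a site, $V_a$ on a rung, $V_b'$ along the legs and $V_b''$ along the diagonals, with $V_b'\ge V_b''\ge0$. The inter-rung interaction is

$$\sum_j\left(Wn_jn_{j+1}+\tfrac12V_b\,\tau^z_j\tau^z_{j+1}\right),\qquad W=\tfrac12(V_b'+V_b''),\qquad V_b=V_b'-V_b''.$$

In Eq. (7) one then has $\lambda=V_b$ and $\Lambda=V_a+V_b'-2V_b''$. With one electron per rung, $H_c=NW+H_{\rm Is}$, where

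$$H_{\rm Is}=-t_a\sum_j\tau_j^x+\tfrac12V_b\sum_j\tau^z_j\tau^z_{j+1}.\tag{8}$$

This Ising chain has zig-zag order for $V_b>2t_a$. Its ground-state energy is $-Nw+o(1)$, where [13]

$$w=\frac1{2\pi}\int_0^\pi\varepsilon_k\,dk,\qquad\varepsilon_k=|2t_a+V_be^{ik}|.$$

Let us find when this ladder is insulating. Consider a sector with $D\ge1$ empty rungs. Put $q_j=n_j-1$ and call a rung with $q_j\neq0$ a defect. We use three estimates.

1. Since $\sum q_j=0$, we have $\sum n_jn_{j+1}\ge N-\sum q_j^2$.

2. An open segment of $\ell$ singly occupied rungs has Ising energy at least $-\ell w$. Otherwise a product of copies of its flip-symmetric ground state would have energy density below $-w$.

3. On a bond touching a defect, $|\tau^z_j\tau^z_{j+1}|$ is at most the sum of $|\tau^z|$ over the defective ends. Such bonds are therefore bounded below by assigning $-V_b|\tau_j^z|$ to each defect. With this term included, the lowest energy $u_n$ of a rung with $n$ electrons is given by $u_0=0$ and

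$$u_2=\min{\rm spec}\begin{pmatrix}V_a&-2t_a\\-2t_a&U-2V_b\end{pmatrix},\qquad u_3=U+2V_a-t_a-V_b,\qquad u_4=2U+4V_a.$$

Together these give $H_c\ge N(W-w)+\sum_{\rm defects}(u_{n_j}+w-Wq_j^2)$. Group each rung of charge $q>0$ with $q$ empty rungs. The sum is then at least $\Delta_*D$, with

$$\Delta_*=\min_{q=1,2,3}\frac{u_{q+1}+(q+1)(w-qW)}q .\tag{9}$$

We assume $\Delta_*>0$ from now on. For any $0<\Delta<\Delta_*$ and all large $N$,

$$H_c-E_0\ge\Delta D.\tag{10}$$

The parameters of Ref. [6] ($V_a\approx0.37$, $V_b'\approx0.36$, $V_b''\approx0.26$ eV) give $\Delta_*\approx0.3$ eV. At $U=\infty$ one has $\Delta_*=V_a+2w-2W$. The condition is then sharp, since for $\Delta_*<0$ a crystal of alternately empty and doubly occupied rungs lies below $E_0$.

For the limit $N\to\infty$ we use two published results. An operator is called *even* if it is invariant under $L\leftrightarrow R$ on all rungs.

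**(a)** For a spin chain with a translation-invariant finite-range interaction, a translation-invariant state of minimal energy density is a ground state. So is every limit of finite-volume ground states. If a ground state is written as a mixture of states, each component is a ground state [14].

**(b)** For $t_a>0$ the infinite chain (8) has either one pure ground state or two, related by the global flip [15]. All its ground states therefore agree on even operators.

Write $H_I=t_bT$. Let $K$ be the part of $T$ that takes two given neighbouring rungs from the occupations $(1,1)$ to $(2,0)$. Let $\Pi_\pm$ be their singlet and triplet projectors, and put $\mathcal L=[H_c,\,\cdot\,]$. Let $\mu_\pm^N$ be the spectral measure of $H_c-E_0$ in the vector $K\,\Omega\otimes\chi$, for a normalized spin state with $\Pi_\pm\chi=\chi$. It is supported in $[\Delta,\infty)$ and has moments $\langle K^\dagger\mathcal L^kK\rangle$.

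On singly occupied states, $K^\dagger\mathcal L^kK$ is a sum of $\Pi_+$ and $\Pi_-$ multiplied by even local pseudo-spin operators. By (a) and (b) the moments converge as $N\to\infty$. The $k$-th commutator involves $O(k)$ terms of $H_c$, so $\|\mathcal L^kK\|\le C^{k+1}k!$. Hence $\mu^N_\pm$ converge to measures $\mu_\pm$ with exponential tails, and the exchange of the infinite ladder exists:

$$J=2t_b^2(a_+-a_-),\qquad a_\pm=\int\frac{d\mu_\pm(x)}x.\tag{11}$$

It obeys Eq. (7).

### Evaluation at $U=\infty$

At $U=\infty$ the doubly occupied rung is frozen and carries no dipole. Thus $H^*=NW+V_a-W+H_{\rm cut}$, where $H_{\rm cut}$ is the chain (8) with the two rungs and their three bonds removed. Eq. (5) becomes

$$J=4t_b^2\int_0^\infty ds\,e^{-(V_a-W)s}F(s),\qquad F(s)=\langle\Omega|O\,e^{-sH_{\rm cut}}e^{sH_{\rm Is}}|\Omega\rangle,\tag{12}$$

with $O=|RL\rangle\langle LR|+h.c.$ on the two rungs. This resembles the echo of a local quench [16], and free fermions apply.

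The limit of $F$ is fixed by the moments above. We may therefore use an open chain of $2\ell$ rungs with the pair at its centre. Rotating every second pseudo-spin by $\pi$ about $x$ reverses the sign of the Ising coupling and gives $O=\frac12\tau^x_\ell\tau^x_{\ell+1}(1+\tau^z_\ell\tau^z_{\ell+1})$.

Introduce the Majorana operators $\gamma_{2j-1}=(\prod_{k<j}\tau^x_k)\tau^z_j$ and $\gamma_{2j}=(\prod_{k<j}\tau^x_k)\tau^y_j$. They satisfy $\tau^x_j=i\gamma_{2j-1}\gamma_{2j}$ and $\tau^z_j\tau^z_{j+1}=i\gamma_{2j}\gamma_{2j+1}$. We fold the chain about its centre by defining

$$f_r=\tfrac12\,i^{-r}\left[\gamma_{2\ell+r}-i(-1)^r\gamma_{2\ell+1-r}\right],\qquad r=1,\dots,2\ell .$$

Substitution gives $\tau^z_\ell\tau^z_{\ell+1}=1-2f_1^\dagger f_1$ and $\tau^x_\ell\tau^x_{\ell+1}=(1-2f_1^\dagger f_1)(2f_2^\dagger f_2-1)$, as well as

$$H_{\rm Is}=f^\dagger\mathsf hf-\tfrac12V_b,\qquad H_{\rm cut}=f^\dagger\mathsf h_0f,\qquad O=-(1-f_1^\dagger f_1)(-1)^{f_2^\dagger f_2}.$$

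Here

$$\mathsf h=\begin{pmatrix}V_b&2t_a&&\\2t_a&0&V_b&\\&V_b&0&2t_a\\&&2t_a&\ddots\end{pmatrix},\tag{13}$$

and $\mathsf h_0$ is $\mathsf h$ with its first two rows and columns set to zero.

The operator $-O$ is the second quantization of $\mathsf c={\rm diag}(0,-1,1,1,\dots)$. The state $\Omega$ fills the negative levels of $\mathsf h$, whose projector we call $\mathsf P$. In this state the second quantization of a matrix $\mathsf M$ has expectation value $\det[1+\mathsf P(\mathsf M-1)]$. Since $W-V_b/2=V_b''$, we obtain

$$\boxed{J=-4t_b^2\int_0^\infty ds\;e^{-(V_a-V_b'')s}\,\det\!\left[1+\mathsf P\left(\mathsf c\,e^{-s\mathsf h_0}e^{s\mathsf h}-1\right)\right].}\tag{14}$$

It remains to justify the limit $\ell\to\infty$ in the determinant. The semi-infinite $\mathsf h$ is the restriction of a dimerized chain on $\mathbb Z$ to functions symmetric under $r\to1-r$. It therefore has no eigenvalue at zero, and the finite projectors converge strongly. Also,

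$$e^{-s\mathsf h_0}e^{s\mathsf h}-1=\int_0^sds'\,e^{-s'\mathsf h_0}(\mathsf h-\mathsf h_0)e^{s'\mathsf h}$$

converges in trace norm, because $\mathsf h-\mathsf h_0$ has finite rank. The finite determinants thus converge to the Fredholm determinant in Eq. (14).

Fourier transformation of the dimerized chain gives $\mathsf P=(1-\mathsf s)/2$, where the symmetric matrix $\mathsf s$ has the elements

$$\mathsf s_{2j,2l-1}=g_{j-l},\qquad\mathsf s_{2j,2l}=g_{j+l-1},\qquad\mathsf s_{2j-1,2l-1}=g_{1-j-l},$$

$$g_r=\frac1\pi\int_0^\pi\frac{2t_a\cos kr+V_b\cos k(r+1)}{\varepsilon_k}\,dk.\tag{15}$$

Eq. (14) holds in the whole insulating region, including $V_b=2t_a$.

### Finite leg hopping

So far $t_b\to0$ was taken before $N\to\infty$. We now remove this restriction, for finite or infinite $U$.

Let $E_N(t_b,M)$ be the lowest energy of $H$ at total $S^z=M$. Let $e_H(\nu)$ be the ground-state energy per site of $\sum\vec S_j\cdot\vec S_{j+1}$ at magnetization $\nu$. This function is convex and continuous, and it bounds from below the energy of every translation-invariant state with that magnetization. Moreover, $e_H(\nu)>e_H(0)=\frac14-\ln2$ for $\nu\ne0$ [17]. Define

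$$\mathcal E(\nu)=-2a_-+\frac J{t_b^2}\left[e_H(\nu)-\tfrac14\right].$$

We shall show that

$$\boxed{\frac{E_N(t_b,M)-E_0}{Nt_b^2}-\mathcal E(M/N)\ \longrightarrow\ 0}\tag{16}$$

as $t_b\to0$ and $N\to\infty$, in any order or jointly, uniformly in $M$.

Below, $\langle\cdot\rangle$ is the translation average of a lowest state in the sector $M$. The constants $C$ are independent of $N$, $M$ and $t_b$.

*Step 1: defects are rare.* Let $d\le2\langle D\rangle/N$ be the probability that a given rung is a defect. Every hop has a defect on its bond in the initial or the final state, so $|\langle T\rangle|\le CN\sqrt d$ by the Schwarz inequality. A trial state $\Omega\otimes\chi$ shows that $E_N\le E_0$. With Eq. (10),

$$\tfrac12\Delta Nd\le\langle H_c\rangle-E_0\le Ct_bN\sqrt d .$$

Hence $d\le Ct_b^2$ and $\langle H_c\rangle-E_0\le CNt_b^2$.

*Step 2: spins and pseudo-spins decouple.* Take any sequence with $t_b\to0$ and $N\to\infty$. Pass to a subsequence on which $M/N\to\nu$ and all local expectation values converge to those of a state $\omega$. By Step 1, $\omega$ has no defects and its pseudo-spin part minimizes the Ising energy density. By (a), that part is a ground state.

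It is also the sum of the two positive functionals $Q\mapsto\omega(Q\Pi_\pm)$, so each of these is a multiple of a ground state. By (b),

$$\omega(Q\,\Pi_\pm)=\omega_0(Q)\,\omega(\Pi_\pm)\tag{17}$$

for every even local pseudo-spin operator $Q$, where $\omega_0$ denotes the Ising ground-state value.

*Step 3: lower bound.* Fix $\delta>0$. The measure $x^2(\mu_++\mu_-)$ has exponential tails, so polynomials are dense in its $L^2$ space. Approximating $1/x$, we find a real polynomial $p$ with

$$\int|1-xp(x)|^2\,d\mu_\pm\le\delta^2.$$

Put $A=p(\mathcal L)K$ and $Y=K-\mathcal LA$. Both are strictly local and, like $K$, take the occupations $(1,1)$ to $(2,0)$. Since $\langle[H,A]\rangle=0$,

$$\langle K\rangle=\langle Y\rangle-t_b\langle[T,A]\rangle.\tag{18}$$

Because $Y$ creates a defect, $|\langle Y\rangle|\le\sqrt d\,\langle Y^\dagger Y\rangle^{1/2}$. By Eq. (17), $\omega(Y^\dagger Y)\le\delta^2$. Thus $\limsup|\langle Y\rangle|/t_b\le C\delta$, with $C$ independent of $p$.

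In a state without defects only the term $K^\dagger A$ of $[T,A]$ survives. Therefore

$$\omega([T,A])=\sum_\pm\omega(\Pi_\pm)\int p\,d\mu_\pm=\sum_\pm a_\pm\,\omega(\Pi_\pm)+O(\delta).$$

On each bond, $T$ consists of the two directed operators $K$, their adjoints, and terms with a defect in both the initial and the final state. The last have expectation value $O(d)=O(t_b^2)$. Letting $\delta\to0$, we find

$$\lim\frac{\langle T\rangle}{2Nt_b}=-2a_-+\frac J{t_b^2}\left[\omega(\vec S_j\cdot\vec S_{j+1})-\tfrac14\right]\ \ge\ \mathcal E(\nu).\tag{19}$$

The sequence was arbitrary, so $\langle T\rangle/(2Nt_b)\ge\mathcal E(M/N)-o(1)$ uniformly. Integrating $\partial E_N/\partial t_b=\langle T\rangle$ from zero gives the lower bound in Eq. (16).

*Step 4: upper bound.* Let $\hat S=\sum(A-A^\dagger)$, summed over directed bonds. Let $\chi$ be the Heisenberg ground state at $S^z=M$, and take the trial state $e^{-t_b\hat S}\Omega\otimes\chi$. For fixed $p$, the multiple commutators of $\hat S$ with $H_c$ and $T$ have norm $O(N)$. The Taylor remainder of the energy beyond second order is therefore $O(Nt_b^3)$.

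The first-order term vanishes. At second order, different directed bonds lead to orthogonal sectors, and each contributes $t_b^2\sum_\pm\langle\Pi_\pm\rangle_\chi\int(xp^2-2p)\,d\mu^N_\pm$. Since $xp^2-2p=[(1-xp)^2-1]/x$, the integral tends to at most $-a_\pm+\delta^2/\Delta$. As $\delta$ is arbitrary, Eq. (16) is proved.

Two consequences follow. If a ground state has total spin $S$, then $E_N(t_b,S)=E_N(t_b,0)$. Since $J>0$, Eq. (16) forces $e_H(S/N)\to e_H(0)$. Also, $E_N$ is concave in $t_b$, so its difference quotients between $t_b$ and $(1\pm\epsilon)t_b$ enclose $\langle T\rangle$. By Eq. (16), the inequality in Eq. (19) is then an equality. In the same limit we thus have

$$S/N\to0,\qquad\langle\vec S_j\cdot\vec S_{j+1}\rangle\to\tfrac14-\ln2\tag{20}$$

in the disordered phase, at the critical point and in the zig-zag phase.

### Limiting Cases and Discussion

**Case I: $V_b=0$.** Here $\Omega$ is constant and only the symmetric $2\times2$ block of the doubly occupied rung contributes. With $z=2t_a-W$,

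$$J=2t_b^2\,\frac{U+V_a+2z+4t_a}{(U+z)(V_a+z)-4t_a^2}.\tag{21}$$

This is the disordered regime of Refs. [3,7], with the shift $-W$ describing the attraction between the two charged rungs. At $U=\infty$ it equals the right-hand side of Eq. (7), so that bound is attained.

**Case II: static zig-zag potential, $V_b=0$, $U=\infty$.** Let the potential produce $\langle\tau^z_j\rangle=(-1)^j\eta$, and put $y=\sqrt{1-\eta^2}$. Then $\Omega$ is a product state in which each rung has energy $-t_a/y$, and Eq. (5) gives

$$J=\frac{2t_b^2\,y^2}{V_a-W+2t_a/y}.\tag{22}$$

The numerator contains the familiar factor $1-\eta^2$ [18]. Complete order sends $J$ to zero from above. The pole at $V_a=2t_a$ in Ref. [6] is absent, because all denominators are measured from the true ground state.

**Case III: small $V_b$, $U=\infty$.** To first order, $\Omega\propto1-(V_b/8t_a)\sum\tau^z_j\tau^z_{j+1}$. At fixed $W$, Eq. (12) gives

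$$J=\frac{2t_b^2}{V_a-W+2t_a}\left[1+\frac{V_b}{4t_a}+O(V_b^2)\right].$$

Weak zig-zag correlations thus *increase* the exchange.

**Case IV: the transition, $U=\infty$, large $V_a$.** The leading term in $1/V_a$ comes from $s=0$ in Eq. (14), where the determinant is $2\times2$. It is $J\simeq(2t_b^2/V_a)[g_0^2-g_1(1+g_{-1})]$. With $\theta=V_b/2t_a-1$, the region $k\approx\pi$ in Eq. (15) gives $g_r$ the singular part $(-1)^r\pi^{-1}\theta\ln|\theta|$. Hence

$$\lim_{V_a\to\infty}\frac{JV_a}{2t_b^2}=\frac{16}{3\pi^2}+\frac2{3\pi}+\frac1\pi\left(1+\frac{16}{3\pi}\right)\theta\ln|\theta|+O(\theta).\tag{23}$$

In this limit $J$ has the singularity of the Ising energy, on both sides of the transition. It does not follow the onset $\theta^{1/8}$ of the order parameter.

**Case V: strong order, $t_a\to0$, $U=\infty$.** Reversing both pseudo-spins of the pair has amplitude $t_a^2/2V_b^2$, and the intermediate state costs $\Lambda$. Thus $J\simeq4t_a^2t_b^2/(V_b^2\Lambda)$. This is the fourth-order regime of Ref. [8]. The bound (7) has the same order in $t_a$.

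## III. INTER-LADDER EXCHANGE

Eq. (5) applies to any pair of rungs, so the inter-ladder bonds can be treated together with all other hopping patterns. If no two of the four amplitudes $t_{\alpha\beta}$ have opposite signs, then $\phi$ has one sign and $J_{mn}\ge0$. For finite $U$ the matrix $H^*$ is irreducible and every element of $G$ is positive. In that case $J_{mn}>0$ unless all four amplitudes vanish.

Conversely, suppose that two amplitudes have opposite signs. They differ in at least one index. After interchanging $m$ and $n$ if necessary, we have $t_{L\beta}t_{R\beta'}<0$ for some $\beta,\beta'$.

Consider the two rungs alone at $U=\infty$, with intra-rung repulsions $\Delta$ on $m$ and $\Delta'\gg\Delta$ on $n$. Any positive function $\Omega$ of their four configurations is the ground state, with $E_0=0$, for the four inter-rung repulsions

$$\mathcal V(\tau)=t_a\,\frac{\Omega(\tau^m)+\Omega(\tau^n)}{\Omega(\tau)}.$$

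Eq. (5) then reads

$$J_{mn}=\frac4\Delta\Big[\sum_\gamma t_{L\gamma}\Omega(R,\gamma)\Big]\Big[\sum_\gamma t_{R\gamma}\Omega(L,\gamma)\Big]+O(1/\Delta').\tag{24}$$

This is negative when $\Omega$ is concentrated on $(R,\beta)$ and $(L,\beta')$. By continuity it remains negative at large finite $U$.

We conclude that **the exchange is non-negative for every insulating density-density interaction if and only if no two of the $t_{\alpha\beta}$ have opposite signs.**

### Limiting Cases and Discussion

**Case I: the inter-ladder bond of α′-NaV₂O₅.** Only $t_{RL}=t_{ab}$ is non-zero. For finite $U$ the exchange is strictly antiferromagnetic, whatever the inter-ladder repulsion and the charge order of the two ladders. At $U=\infty$, $\phi$ has only the component $(L,R)$, which $G$ cannot connect to $(R,L)$, so the exchange vanishes identically. This extends to all interactions what Ref. [6] found for particular product states.

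**Case II: diagonal hopping and static order.** Add $t_{LR}=t_{RL}=t_d$ within a ladder. In the setting of Eq. (22), Eq. (5) gives

$$J=\frac{2y\left[(t_b^2+t_d^2)\,y+2t_bt_d\right]}{V_a-W+2t_a/y}.\tag{25}$$

For $t_bt_d<0$ the exchange turns ferromagnetic when $\eta>|t_b^2-t_d^2|/(t_b^2+t_d^2)$. The mechanism is exchange around a frustrated triangle, which is known from Wigner lattices [19]. The band parameters used in Ref. [7] have $t_d\approx t_b>0$ in our convention, and so lie on the antiferromagnetic side.

**Case III: diagonal hopping and spontaneous order.** For $t_a\to0$ at $U=\infty$, a single flip has amplitude $t_a/2V_b$, and $J\simeq4t_at_bt_d/(V_b\Lambda)$. Steps 1–4 hold at fixed $t_d/t_b$, with $e_H$ replaced by $\frac14$ when $J<0$. For $t_bt_d<0$, a purely electronic ladder with strong zig-zag order therefore has $\langle\vec S_j\cdot\vec S_{j+1}\rangle\to\frac14$ at weak inter-rung hopping.

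## IV. DISCUSSION AND CONCLUSION

We have obtained the second-order superexchange of quarter-filled ladders without approximating the charge dynamics. The results are as follows.

**(i)** No density-density interaction can make this exchange ferromagnetic, within or between the ladders of Ref. [6], as long as the ground state of $H_c$ has one electron per rung. This proves the mean-field finding of Ref. [7], extends it to arbitrary interactions and adds the bound (7).

**(ii)** Such interactions can produce a ferromagnetic exchange precisely when two hopping amplitudes between the same rungs have opposite signs.

**(iii)** At $U=\infty$, Eq. (14) gives the exchange throughout the insulating region.

**(iv)** The Heisenberg description holds for the infinite ladder in the sense of Eqs. (16) and (20). The proof needs a gap for charge transfer, but no gap in the pseudo-spin spectrum.

The sign rule also covers quantum lattice vibrations coupled linearly to the site densities, which is relevant because the lattice helps to stabilize the order [6,9]. One includes the oscillator coordinates in $\rho$. By the Feynman-Kac formula $\Omega$ remains positive and $G$ preserves positivity, so Eq. (5) keeps its sign.

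Result (iv) concerns a single ladder and gives no numerical threshold for $t_b$. We therefore do not claim that $t_b\approx0.17$ eV lies in the asymptotic range, nor that the ground state at finite $t_b$ is an exact singlet. Within these limits, a ferromagnetic coupling between the rungs of α′-NaV₂O₅ would have to come from hoppings of opposite sign, from higher orders in the hopping, or from terms outside Eq. (2), such as direct exchange.
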